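\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hX}{\hat{\mathcal{X}}}
\newcommand{\hY}{\hat{\mathcal{Y}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\s}{\sigma}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ophi}{\overline{\phi}}
\newcommand{\ow}{\overline{w}}
\newcommand{\spin}{\{\uparrow,\downarrow\}}
\DeclareMathOperator{\Tr}{Tr}

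\begin{document}

\title{A Short Proof of Exponential Decay of Four-Point Correlation
Functions in the Hubbard Model on the Copper-Oxide Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kashima proved that the equal-time four-point correlation functions of the
Hubbard model on the copper-oxide lattice have a thermodynamic limit and decay
exponentially when the couplings are below a power of the temperature. We give
an elementary proof of this theorem, with better constants. The
Schwinger--Dyson equation is iterated along the fermion lines of one spin, and
everything that carries the other spin is bounded by H\"older's inequality for
traces. The result is a geometric series, from which both the decay and the
existence of the limit follow.
\end{abstract}

\section{Introduction}
\subsection{Introductory remarks}

The three-band Hubbard model \cite{E}, or CuO Hubbard model, describes holes in
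a copper-oxide plane. Kashima \cite[Theorem 1.1]{K} showed that at positive
temperature and weak coupling its equal-time four-point functions converge in
the thermodynamic limit and obey an exponential bound, which excludes
long-range correlations of Cooper pairs. His proof uses a time-discretized
Grassmann integral, a multi-scale integration over the Matsubara frequency, the
tree formula at each scale, and contour integrals in the momentum variables.
In this paper we prove the same theorem directly from the trace over the Fock
space.

The multi-scale analysis in \cite{K} replaces the determinant bound of Pedra
and Salmhofer \cite{PS}, which had been used for single-band models in
\cite{K2}. Determinant bounds for arbitrary one-particle Hamiltonians were
later obtained by Bru and Pedra \cite{BP} and by De Roeck and Salmhofer
\cite[Appendix A]{DS}. The shortest earlier route to results of this type that
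we know of combines such a bound with a single-scale tree expansion, as in
\cite{DS} and \cite{C}; see \cite{OS} for a recent variant with binary trees.
That route still requires an interpolation formula for connected functions, a
bound on the interpolated determinants, and a count of trees. None of these is
needed below, and we never expand a partition function or its logarithm.

Our argument rests on the fact that the Hubbard interaction couples a fermion
only to the density of the opposite spin. Apply the Schwinger--Dyson equation
to a creation operator of spin $\uparrow$. Either the operator is contracted
with an annihilation operator of spin $\uparrow$, or it moves to a new point
and leaves there a density of spin $\downarrow$. When we repeat the step, the
moving operator cannot be contracted with the densities it has left behind. The
iteration therefore produces a single path, with no branching and no factorial
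growth. We do not expand the densities at all, because every time-ordered
correlation function of the \emph{interacting} system has modulus at most $1$.
This gives the decay. The same formula expresses the correlation functions of
one spin in terms of those of the other. This relation is a contraction, which
gives the thermodynamic limit.

The ingredients have well-known sources. Viewing one spin species as a
potential for the other goes back to Hubbard \cite{Hu}. Path expansions
obtained by integration by parts were developed for classical spin systems by
Brydges, Fr\"ohlich and Spencer \cite{BFS}. Feldman, Kn\"orrer and Trubowitz
\cite{FKT} used integration by parts to represent fermionic correlation
functions by a Neumann series. H\"older's inequality is the tool by which
\cite{BP} bounds determinants of the free covariance; we apply it to the
interacting Gibbs state. The covariance is estimated by the method of Combes
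and Thomas \cite{CT}, and the contraction argument is modelled on the
Kirkwood--Salsburg equations \cite[Chapter 4]{R}. We have not found this
combination in the literature. For comparison, at arbitrary coupling one knows
power-law bounds on pairing correlations in two dimensions \cite{KT} and
exponential decay of correlations between two odd operators \cite{Ha}.

The rest of this section defines the model and states the result. In Section
\ref{sec_formulation} we introduce the time-ordered correlation functions and
derive the Schwinger--Dyson equation. Section \ref{sec_preliminaries} contains
the estimates on the covariance. In Section \ref{sec_path} we carry out the
path expansion and prove the theorem. The existence of the thermodynamic limit
is deduced from the expansion in Appendix \ref{app_limit}. Apart from textbook
analysis, the only result used without proof is H\"older's inequality
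\eqref{eq_holder}.

\subsection{The CuO Hubbard model}

For an integer $L\ge2$ let $\Gamma:=(\Z/L\Z)^2$ and
$\Lambda:=\{1,2,3\}\times\Gamma$. The cell $\bx\in\Gamma$ consists of the Cu
site $(1,\bx)$ and the O sites $(2,\bx)$, $(3,\bx)$. With $\be_1:=(1,0)$ and
$\be_2:=(0,1)$, the bonds of the lattice join $(1,\bx)$ to
$$
(2,\bx),\quad (3,\bx),\quad (2,\bx-\be_1),\quad (3,\bx-\be_2).
$$
Fix real parameters $t,U_c,U_o,\epsilon_c^\s,\epsilon_o^\s$ $(\s\in\spin)$. Let
$h^\s$ be the real symmetric matrix on $\Lambda$ whose entry $h^\s(a,b)$ is $t$
if $a,b$ are joined by a bond, $\epsilon_c^\s$ if $a=b$ is a Cu site,
$\epsilon_o^\s$ if $a=b$ is an O site, and $0$ otherwise. Set $U(a):=U_c$ on Cu
sites and $U(a):=U_o$ on O sites. In terms of the annihilation and creation
operators $\psi_{a\s}$, $\psi_{a\s}^*$ on the fermionic Fock space over
$\Lambda\times\spin$, the Hamiltonian of \cite{K} is
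$$
H:=\sum_{\s\in\spin}\sum_{a,b\in\Lambda}h^\s(a,b)\psi_{a\s}^*\psi_{b\s}
+\sum_{a\in\Lambda}U(a)\psi_{a\uparrow}^*\psi_{a\downarrow}^*
\psi_{a\downarrow}\psi_{a\uparrow}.
$$
For $\beta>0$ we write
$\langle O\rangle_L:=\Tr(e^{-\beta H}O)/\Tr e^{-\beta H}$. A point of $\Z^2$
that labels an operator is read modulo $L$.

\subsection{Exponential decay of the correlation functions}

Take any $\hX_j=(\hat\rho_j,\hat\bx_j,\hat\s_j)$ and
$\hY_j=(\hat\eta_j,\hat\by_j,\hat\tau_j)$ in $\{1,2,3\}\times\Z^2\times\spin$
$(j=1,2)$, and any map $\hat s:\spin\to\{1,-1\}$. With the Euclidean norm
$\|\cdot\|_{\R^2}$, set
\begin{align*}
&G_L:=\langle\psi_{\hX_1}^*\psi_{\hX_2}^*\psi_{\hY_2}\psi_{\hY_1}
+\text{h.c.}\rangle_L,\qquad
D:=\Big\|\sum_{j=1}^2\big(\hat s(\hat\s_j)\hat\bx_j
-\hat s(\hat\tau_j)\hat\by_j\big)\Big\|_{\R^2},\\
&\theta:=\beta\max\{1,|t|\},\qquad U_{max}:=\max\{|U_c|,|U_o|\},\\
&E_{max}:=\max_{\s\in\spin}\{1,|t|,|\epsilon_c^\s|,|\epsilon_o^\s|\}.
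\end{align*}

\begin{theorem}\label{thm_main}
Assume that
\begin{equation}\label{eq_small}
U_{max}\le\frac{1}{100\,\beta\,(1+8\theta)^2}.
\end{equation}
Then $\lim_{L\to\infty}G_L$ exists, and
$$
\Big|\lim_{L\to\infty}G_L\Big|\le 36\Big(1+\frac{1}{4\theta}\Big)^{-D/4}.
$$
\end{theorem}

Theorem 1.1 of \cite{K} asserts that the next statement holds for some
non-decreasing positive functions $f_1,f_2$ on $[1,\infty)$.

\begin{corollary}\label{cor_kashima}
Let $f_1(x):=8100x^2$ and $f_2(x):=36$. If
$$
|U_c|,|U_o|\le\frac{1}{f_1(E_{max})\max\{1,\beta^{16}\}\beta},
$$
then $\lim_{L\to\infty}G_L$ exists, and
$$
\Big|\lim_{L\to\infty}G_L\Big|\le f_2(E_{max})\max\{1,\beta^{16}\}
\Big(\frac{1}{\max\{1,t^2\}\max\{\beta,\beta^2\}}+1\Big)^{-\frac{D}{8e}}.
$$
\end{corollary}
\begin{proof}
The hypothesis implies \eqref{eq_small}, since
$1+8\theta\le9E_{max}\max\{1,\beta\}$. The bound follows from Theorem
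\ref{thm_main}, because $16<8e$ and
$$
\Big(1+\frac{1}{4\theta}\Big)^4\ge1+\frac1\theta
\ge1+\frac{1}{\max\{1,t^2\}\max\{\beta,\beta^2\}}.\qedhere
$$
\end{proof}

\begin{remark}
At low temperature \eqref{eq_small} allows couplings of order $\beta^{-3}$,
compared with $\beta^{-17}$ in \cite{K}. Neither the condition nor the bound in
Theorem \ref{thm_main} involves the on-site energies.
\end{remark}

\begin{remark}
The proof uses that the couplings are real and that only opposite spins
interact. Tree expansions also cover general short-range interactions and give
analyticity in the couplings. We make no claim in those directions.
\end{remark}

\section{Formulation}\label{sec_formulation}

We work with the space-time set
$$
I:=\{1,2,3\}\times\Z^2\times\spin\times[0,\beta),
$$
which does not depend on $L$. A point $X=(\rho,\bx,\s,s)\in I$ has position
$\bx$, spin $\s$, time $s$ and site $a(X):=(\rho,\bx\bmod L)\in\Lambda$. The
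point obtained by reversing the spin is $X^\flat$. The symbol $\int dX$ means
summation over $\rho,\bx,\s$ and integration over $s$.

For $X,Y\in I$ with positions $\bx,\by$, let $|X-Y|$ be the $\ell^1$-norm of
$\bx-\by$, and let $d_L(X,Y)$ be the graph distance between $\bx$ and $\by$ in
$\Gamma$. Then $d_L(X,Y)\le|X-Y|$, with equality if $\by-\bx$ lies in
$Q_L:=\Z^2\cap(-L/2,L/2]^2$. The norm $\|\cdot\|$ is the operator norm.

\subsection{The time-ordered correlation functions}

To keep track of signs, let $\cA$ be the exterior algebra over $\C$ with
anticommuting generators $\ophi_X,\phi_X$ $(X\in I)$. A \emph{monomial} is a
finite product of generators, up to a sign. If $X$ has spin $\s$, we associate
with $\ophi_X$ and $\phi_X$ the operators $\psi_{a(X)\s}^*$ and $\psi_{a(X)\s}$.

A product $\xi_1\cdots\xi_m$ of generators is \emph{chronological} if its times
satisfy $s_1\ge\dots\ge s_m$ and, among generators of equal time, each $\ophi$
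stands to the left of each $\phi$. For such a product, with associated
operators $O_1,\dots,O_m$, we set
\begin{equation}\label{eq_def_S}
S_L(\xi_1\cdots\xi_m):=\langle O_1(s_1)\cdots O_m(s_m)\rangle_L,\qquad
O(s):=e^{sH}Oe^{-sH}.
\end{equation}
Every product can be rearranged chronologically. Two chronological arrangements
differ only by permuting generators of the same kind and time, and the
corresponding operators anticommute. Hence \eqref{eq_def_S} defines a linear
functional $S_L$ on $\cA$ with $S_L(1)=1$. Its value on a product of generators
is a Borel function of their times, since it is continuous as long as the order
relations among the times are fixed.

We recall H\"older's inequality for the Schatten norms
$\|M\|_p:=(\Tr|M|^p)^{1/p}$, $\|M\|_\infty:=\|M\|$ (see
\cite[Theorem 2.8]{S}). For square matrices $M_j$ and exponents
$p_j\in[1,\infty]$ with $\sum_j1/p_j=1$,
\begin{equation}\label{eq_holder}
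|\Tr(M_1\cdots M_N)|\le\prod_{j=1}^N\|M_j\|_{p_j}.
\end{equation}

\begin{lemma}\label{lem_apriori}
Let $W$ be a monomial.
\begin{enumerate}[(i)]
\item $|S_L(W)|\le1$.
\item $S_L(W)=0$ unless, for each spin, $W$ contains as many generators $\ophi$
as generators $\phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): By cyclicity of the trace, the numerator of \eqref{eq_def_S} is
$$
\Tr(e^{-u_1H}O_1e^{-u_2H}O_2\cdots e^{-u_mH}O_m),
$$
where $u_1:=\beta-s_1+s_m$ and $u_j:=s_{j-1}-s_j$ for $j\ge2$. The $u_j$ are
non-negative and sum to $\beta$. Since $H$ is self-adjoint,
$\|e^{-u_jH}\|_{\beta/u_j}=(\Tr e^{-\beta H})^{u_j/\beta}$. As $\|O_j\|=1$,
\eqref{eq_holder} bounds the numerator by $\Tr e^{-\beta H}$.

(ii): $H$ conserves the number of particles of each spin, and an operator that
shifts one of these numbers has trace zero.
\end{proof}

\subsection{The covariance}

Call a function $f$ on $\R$ \emph{antiperiodic} if $f(s+\beta)=-f(s)$. Let
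$C^\s$ be the antiperiodic matrix-valued function with
$$
C^\s(s):=e^{sh^\s}(1+e^{\beta h^\s})^{-1}\qquad(0\le s<\beta).
$$
By the spectral theorem $\|C^\s(s)\|\le1$. For $X,Y\in I$ with spins $\s,\tau$
and times $s,u$, the covariance is
$$
\cC_L(X,Y):=\delta_{\s,\tau}\,C^\s(s-u)(a(X),a(Y)).
$$

\begin{lemma}\label{lem_green}
Let $f:\R\to\C^\Lambda$ be antiperiodic, right-continuous and piecewise $C^1$.
Suppose that $f'=h^\s f+g$ on $[0,\beta)$ except at finitely many points. Then
$$
f(s)=\sum_{u\in[0,\beta)}C^\s(s-u)\big(f(u)-f(u-)\big)
+\int_0^\beta C^\s(s-u)g(u)\,du.
$$
\end{lemma}
\begin{proof}
We have $(C^\s)'=h^\s C^\s$ off $\beta\Z$, and
$C^\s(0)-C^\s(0-)=C^\s(0)+C^\s(\beta-)=1$. So the right-hand side is
antiperiodic and right-continuous, has the same jumps as $f$, and solves the
same differential equation. The difference of the two sides is therefore
$e^{sh^\s}v$ for a vector $v$ with $(1+e^{\beta h^\s})v=0$. Hence $v=0$.
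\end{proof}

\subsection{The Schwinger--Dyson equation}

For $X\in I$ let $\partial_X$ be the linear map on $\cA$ given by
$\partial_X1:=0$, $\partial_X\ophi_Y:=0$, $\partial_X\phi_Y:=\cC_L(X,Y)$ and
$$
\partial_X(\xi_1\cdots\xi_m):=\sum_{j=1}^m(-1)^{j-1}(\partial_X\xi_j)\,
\xi_1\cdots\xi_{j-1}\xi_{j+1}\cdots\xi_m.
$$
For $X,Z\in I$ with positions $\bx,\bz$ set
$$
K_L(X,Z):=1_{\bz-\bx\in Q_L}\,\cC_L(X,Z)\,U(a(Z)),\qquad
\nu_Z:=\ophi_{Z^\flat}\phi_{Z^\flat}.
$$
Thus $\nu_Z$ is the density at $Z$ of the opposite spin. It is even, so it
commutes with every element of $\cA$.

\begin{lemma}\label{lem_SD}
For any $X\in I$ and $W\in\cA$,
$$
S_L(\ophi_XW)=S_L(\partial_XW)+\int dZ\,K_L(X,Z)\,S_L(\ophi_Z\nu_ZW).
$$
\end{lemma}
\begin{proof}
We may assume that $W=\xi_1\cdots\xi_m$ is chronological, with operators $O_j$
and times $s_j$. We may also assume that $m$ is odd, since otherwise all terms
vanish by Lemma \ref{lem_apriori} (ii). Let $\s$ be the spin of $X$. For
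$a\in\Lambda$ and $s\in[0,\beta)$ set
$$
f_a(s):=S_L(\ophi_ZW),\qquad g_a(s):=U(a)S_L(\ophi_Z\nu_ZW),
$$
where $Z$ is any point with site $a$, spin $\s$ and time $s$. Extend $f$
antiperiodically.

Put $s_0:=\beta$ and $s_{m+1}:=0$. On $[s_{j+1},s_j)$, $0\le j\le m$, the
function $f$ coincides with the smooth function
$$
F_a^j(s):=(-1)^j\langle O_1(s_1)\cdots O_j(s_j)\,\psi_{a\s}^*(s)\,
O_{j+1}(s_{j+1})\cdots O_m(s_m)\rangle_L.
$$
Writing $\s'$ for the spin opposite to $\s$, we have
$$
[H,\psi_{a\s}^*]=\sum_{b\in\Lambda}h^\s(a,b)\psi_{b\s}^*
+U(a)\psi_{a\s}^*\psi_{a\s'}^*\psi_{a\s'}.
$$
Hence $f'=h^\s f+g$ on each interval $(s_{j+1},s_j)$.

It remains to find the jumps of $f$. The anticommutation relations give
\begin{equation}\label{eq_jump}
F_a^{j-1}(s_j)-F_a^j(s_j)=(-1)^{j-1}1_{O_j=\psi_{a\s}}\,
S_L(\xi_1\cdots\xi_{j-1}\xi_{j+1}\cdots\xi_m).
\end{equation}
By cyclicity of the trace and the oddness of $m$, we also have
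$f(0-)=-F^0(\beta)=F^m(0)$. So for every $u\in[0,\beta)$, including $u=0$, the
jump $f_a(u)-f_a(u-)$ is the telescoping sum of \eqref{eq_jump} over those
$j\in\{1,\dots,m\}$ with $s_j=u$.

Now apply Lemma \ref{lem_green} at the time and site of $X$. The jumps
contribute $S_L(\partial_XW)$. The integral is the second term of the claim,
because $\bx+Q_L$ contains exactly one representative of each point of
$\Gamma$.
\end{proof}

\section{Preliminaries}\label{sec_preliminaries}

Define $\kappa>0$ by $e^{2\kappa}=1+1/(4\theta)$.

\begin{lemma}\label{lem_covariance}
For any $X,Y\in I$ the following statements hold.
\begin{enumerate}[(i)]
\item $|\cC_L(X,Y)|\le2e^{-2\kappa d_L(X,Y)}$.
\item $\lim_{L\to\infty}\cC_L(X,Y)$ exists.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $X$ and $Y$ have the same spin $\s$.

(i): Let $R$ be the diagonal matrix on $\Lambda$ with entry
$e^{2\kappa d_L(Z,Y)}$ at the site $a(Z)$, and put $V:=Rh^\s R^{-1}-h^\s$. The
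entries of $V$ vanish except on bonds joining two different cells, where their
modulus is at most $|t|(e^{2\kappa}-1)\le1/(4\beta)$. Each site lies on at most
two such bonds. So all absolute row and column sums of $V$ are at most
$1/(2\beta)$, and $\|V\|\le1/(2\beta)$.

The function $\tilde C:=RC^\s R^{-1}$ solves $\tilde C'=h^\s\tilde C+V\tilde C$
on $(0,\beta)$ and jumps by $1$ at $0$. Lemma \ref{lem_green}, applied to each
column, gives
$$
\tilde C(s)=C^\s(s)+\int_0^\beta C^\s(s-u)V\tilde C(u)\,du.
$$
The finite number $M:=\sup_s\|\tilde C(s)\|$ thus satisfies $M\le1+M/2$, so
$M\le2$. This proves (i), since $e^{2\kappa d_L(X,Y)}\cC_L(X,Y)$ is an entry of
$\tilde C$.

(ii): $\cC_L(X,Y)$ is the $(a(X),a(Y))$ entry of $\varphi(h^\s)$ for a
continuous function $\varphi$ independent of $L$, and $\|h^\s\|\le5E_{max}$ for
all $L$. For a polynomial $P$, the same entry of $P(h^\s)$ is a sum over walks
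of bounded length, so it is constant for large $L$. Approximating $\varphi$
uniformly on $[-5E_{max},5E_{max}]$ by polynomials, we see that $\cC_L(X,Y)$ is
a Cauchy sequence.
\end{proof}

From now on we assume \eqref{eq_small}. For $X,Z\in I$ with spins $\s,\tau$ let
$$
k(X,Z):=2U_{max}\,\delta_{\s,\tau}\,e^{-\kappa|X-Z|}.
$$
By Lemma \ref{lem_covariance} (i) and the definition of $K_L$,
\begin{equation}\label{eq_kernel}
|K_L(X,Z)|\le k(X,Z)\,e^{-\kappa|X-Z|}.
\end{equation}
Moreover,
$$
\sum_{z\in\Z}e^{-\kappa|z|}=\frac{(e^\kappa+1)^2}{e^{2\kappa}-1}
\le\frac{2(e^{2\kappa}+1)}{e^{2\kappa}-1}=2+16\theta.
$$
Therefore the number $\eps:=\int dZ\,k(X,Z)$, which depends on neither $X$ nor
$L$, satisfies
\begin{equation}\label{eq_eps}
\eps\le6\beta U_{max}(2+16\theta)^2\le\frac{24}{100}<\frac14.
\end{equation}

\section{Path expansion}\label{sec_path}
\subsection{Notations for the expansion}

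A \emph{path from $X$} is a sequence $\g=(Z_0,\dots,Z_m)$, $m\ge0$, of points
of $I$ with $Z_0=X$, all having the spin of $X$. Its length is $|\g|:=m$ and
its endpoint is $\g^+:=Z_m$. We write $\int_Xd\g$ for the sum over $m\ge0$ of
the integrals over $Z_1,\dots,Z_m$. With empty products equal to $1$, set
$$
w_L(\g):=\prod_{r=1}^mK_L(Z_{r-1},Z_r),\quad
\ow(\g):=\prod_{r=1}^mk(Z_{r-1},Z_r),\quad
\nu_\g:=\prod_{r=1}^m\nu_{Z_r}.
$$
The paths of length $m$ have total $\ow$-weight $\eps^m$. By \eqref{eq_kernel},
\eqref{eq_eps} and the triangle inequality,
\begin{equation}\label{eq_weights}
|w_L(\g)|\le\ow(\g)e^{-\kappa|X-\g^+|},\qquad
\int_Xd\g\,\ow(\g)\,\alpha^{|\g|}=\frac{1}{1-\alpha\eps}\quad(\alpha=1,2).
\end{equation}

A monomial is \emph{pure}, of spin $\s$ and order $n\ge0$, if up to a sign it
has the form
\begin{equation}\label{eq_pure}
A=\ophi_{X_1}\cdots\ophi_{X_n}\phi_{Y_n}\cdots\phi_{Y_1}
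\end{equation}
with all $X_i,Y_j$ of spin $\s$. A product of pure monomials of the same spin
is pure, and the orders add. In particular $\nu_\g$ is pure of order $|\g|$,
with spin opposite to that of $\g$.

\subsection{An expansion along the lines of one spin}

\begin{proposition}\label{prop_expansion}
Let $A$ be as in \eqref{eq_pure} with $n\ge1$, and let $B$ be a pure monomial
of the opposite spin. Then
\begin{equation}\label{eq_expansion}
\begin{split}
S_L(BA)={}&\int_{X_1}d\g_1\cdots\int_{X_n}d\g_n\prod_{i=1}^nw_L(\g_i)\\
&\cdot\det\big(\cC_L(\g_i^+,Y_j)\big)_{1\le i,j\le n}\,
S_L(B\nu_{\g_1}\cdots\nu_{\g_n}),
\end{split}
\end{equation}
and the right-hand side converges absolutely.
\end{proposition}
\begin{proof}
Let $X$ have the spin $\s$ of $A$, let $\g$ be a path from $X$, and let $W$ be
a monomial. The covariance vanishes between opposite spins, so
$$
\partial_{\g^+}(\nu_\g W)=\nu_\g\,\partial_{\g^+}W.
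$$
This is the step at which the form of the Hubbard interaction matters. Applying
Lemma \ref{lem_SD} $N$ times and using this identity, we obtain
\begin{align*}
S_L(\ophi_XW)={}&\int_Xd\g\,1_{|\g|<N}\,w_L(\g)\,S_L(\nu_\g\partial_{\g^+}W)\\
&+\int_Xd\g\,1_{|\g|=N}\,w_L(\g)\,S_L(\ophi_{\g^+}\nu_\g W).
\end{align*}
By Lemma \ref{lem_apriori} (i), the last term has modulus at most $\eps^N$, and
$S_L(\nu_\g\partial_{\g^+}W)$ is bounded uniformly in $\g$. So we can let
$N\to\infty$, and the resulting identity extends linearly to all $W\in\cA$.

Let $P$ be a product of $p$ generators, none of which is a $\phi_Y$ of spin
$\s$. Then $P\ophi_X=(-1)^p\ophi_XP$ and
$\partial_{\g^+}(PW)=(-1)^pP\,\partial_{\g^+}W$. Applying the identity to $PW$
therefore gives
$$
S_L(P\ophi_XW)=\int_Xd\g\,w_L(\g)\,S_L(\nu_\g P\,\partial_{\g^+}W).
$$
Use this successively for $X=X_n,X_{n-1},\dots,X_1$. At each step $P$ consists
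of $B$, the remaining generators $\ophi_{X_i}$, and the densities produced so
far. Since
$$
\partial_{\g_1^+}\cdots\partial_{\g_n^+}(\phi_{Y_n}\cdots\phi_{Y_1})
=\det\big(\cC_L(\g_i^+,Y_j)\big)_{1\le i,j\le n},
$$
we arrive at \eqref{eq_expansion}. The determinant has modulus at most $n!$, so
absolute convergence follows from \eqref{eq_weights} and Lemma
\ref{lem_apriori} (i).
\end{proof}

\subsection{An upper bound on the correlation functions}

\begin{corollary}\label{cor_decay}
For $A$ and $B$ as in Proposition \ref{prop_expansion},
$$
|S_L(BA)|\le3^n\sum_{\pi}\prod_{i=1}^ne^{-\kappa d_L(X_i,Y_{\pi(i)})},
$$
where $\pi$ runs over the permutations of $\{1,\dots,n\}$.
\end{corollary}
\begin{proof}
In \eqref{eq_expansion}, bound the last factor by $1$ and expand the
determinant. By \eqref{eq_weights}, Lemma \ref{lem_covariance} (i) and the
inequality $d_L(X,Y)\le|X-\g^+|+d_L(\g^+,Y)$,
$$
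\int_Xd\g\,|w_L(\g)\,\cC_L(\g^+,Y)|\le\frac{2}{1-\eps}e^{-\kappa d_L(X,Y)}
\le3e^{-\kappa d_L(X,Y)}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Put $X_j:=(\hX_j,0)$, $Y_j:=(\hY_j,0)$ and
$W:=\ophi_{X_1}\ophi_{X_2}\phi_{Y_2}\phi_{Y_1}$. Then
$G_L=2\operatorname{Re}S_L(W)$, and this converges by Lemma \ref{lem_limit}
below. Take $L$ so large that $d_L(X_i,Y_j)=|X_i-Y_j|$ for all $i,j$.

Call a permutation $\pi$ of $\{1,2\}$ admissible if
$\hat\s_j=\hat\tau_{\pi(j)}$ for $j=1,2$. For an admissible $\pi$,
$$
D=\Big\|\sum_{j=1}^2\hat s(\hat\s_j)(\hat\bx_j-\hat\by_{\pi(j)})\Big\|_{\R^2}
\le|X_1-Y_{\pi(1)}|+|X_2-Y_{\pi(2)}|.
$$
There are three cases.
\begin{enumerate}[(a)]
\item No permutation is admissible. Then $S_L(W)=0$ by Lemma \ref{lem_apriori}
(ii).
\item Both permutations are admissible, so that all four spins agree. Corollary
\ref{cor_decay} with $A=W$ and $B=1$ gives $|S_L(W)|\le18e^{-\kappa D}$.
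\item Exactly one permutation $\pi$ is admissible. Then $\hat\s_1\ne\hat\s_2$,
and $W$ is, up to a sign, the product of the two pure monomials
$\ophi_{X_j}\phi_{Y_{\pi(j)}}$ $(j=1,2)$. For one of them
$|X_j-Y_{\pi(j)}|\ge D/2$. Taking that one as $A$ and the other as $B$, we get
$|S_L(W)|\le3e^{-\kappa D/2}$ from Corollary \ref{cor_decay}.
\end{enumerate}
In every case $|G_L|\le36e^{-\kappa D/2}=36(1+1/(4\theta))^{-D/4}$.
\end{proof}

\appendix
\section{The thermodynamic limit}\label{app_limit}

Here we show that Proposition \ref{prop_expansion} also forces convergence as
$L\to\infty$. We need one observation first. If $U_c=U_o=0$ and $B=1$, only
paths of length zero contribute to \eqref{eq_expansion}, and the formula
reduces to Wick's rule $S_L(A)=\det(\cC_L(X_i,Y_j))$. The covariance does not
depend on the couplings, so Lemma \ref{lem_apriori} (i) yields
\begin{equation}\label{eq_det}
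\big|\det\big(\cC_L(X_i,Y_j)\big)_{1\le i,j\le n}\big|\le1
\end{equation}
for all points $X_i,Y_j$ of a common spin. This is the simplest case of the
bound in \cite{BP}.

\begin{lemma}\label{lem_limit}
Under \eqref{eq_small}, $\lim_{L\to\infty}S_L(W)$ exists for every monomial
$W$.
\end{lemma}
\begin{proof}
Define
$$
\Delta(W):=\lim_{N\to\infty}\sup_{L,L'\ge N}|S_L(W)-S_{L'}(W)|.
$$
We must show that $\Delta(W)=0$. Let $\lambda$ be the supremum of
$2^{-n}\Delta(A)$ over all $n\ge0$ and all pure monomials $A$ of order $n$ and
of either spin. By Lemma \ref{lem_apriori} (i), $\lambda\le2$.

Take $A$ as in \eqref{eq_pure} with $n\ge1$, and a pure monomial $B$ of the
opposite spin and of order $l$. With $\vec\g=(\g_1,\dots,\g_n)$, write
\eqref{eq_expansion} as
$$
S_L(BA)=\int d\vec\g\;c_L(\vec\g)\,S_L(B_{\vec\g}),\qquad
B_{\vec\g}:=B\nu_{\g_1}\cdots\nu_{\g_n}.
$$
The domain of integration does not depend on $L$. By \eqref{eq_weights} and
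\eqref{eq_det}, $|c_L(\vec\g)|\le\prod_i\ow(\g_i)$. By Lemma
\ref{lem_covariance} (ii), $c_L(\vec\g)$ converges for each $\vec\g$ as
$L\to\infty$. Now
\begin{align*}
|S_L(BA)-S_{L'}(BA)|\le\int d\vec\g\,\Big(&|c_L(\vec\g)-c_{L'}(\vec\g)|\\
&+|S_L(B_{\vec\g})-S_{L'}(B_{\vec\g})|\prod_{i=1}^n\ow(\g_i)\Big),
\end{align*}
and the integrand is bounded by the integrable function $4\prod_i\ow(\g_i)$.
Take the supremum over $L,L'\ge N$ inside the integral and let $N\to\infty$ by
dominated convergence. Since $B_{\vec\g}$ is pure of order $l+\sum_i|\g_i|$,
\eqref{eq_weights} with $\alpha=2$ gives
\begin{equation}\label{eq_contraction}
\Delta(BA)\le\int d\vec\g\;\Delta(B_{\vec\g})\prod_{i=1}^n\ow(\g_i)
\le\frac{2^l\lambda}{(1-2\eps)^n}.
\end{equation}

By \eqref{eq_eps}, $2-4\eps>1$. Choosing $B=1$ in \eqref{eq_contraction}, we
find for all $n\ge1$ that
$$
2^{-n}\Delta(A)\le\frac{\lambda}{(2-4\eps)^n}\le\frac{\lambda}{2-4\eps}.
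$$
The pure monomials of order $0$ are $\pm1$, for which $\Delta=0$. Hence
$\lambda\le\lambda/(2-4\eps)$, and so $\lambda=0$. Then \eqref{eq_contraction}
shows that $\Delta(BA)=0$ for all $A$ and $B$ as above. By Lemma
\ref{lem_apriori} (ii), every monomial other than $\pm1$ and those of the form
$BA$ has $S_L(W)=0$ for all $L$. This completes the proof.
\end{proof}

\section*{Notation}
\begin{tabular}{l|l|l}
Notation & Description & Reference\\
\hline
$\theta$ & $\beta\max\{1,|t|\}$ & Subsection 1.3\\
$I$, $|X-Y|$, $d_L$ & space-time set and spatial distances & Section 2\\
$S_L$ & time-ordered expectation & \eqref{eq_def_S}\\
$\cC_L$ & covariance & Subsection 2.2\\
$\partial_X$, $K_L$, $\nu_Z$ & contraction, step kernel, opposite density
 & Subsection 2.3\\
$\kappa$, $k$, $\eps$ & decay rate, majorant of $K_L$, its integral
 & Section 3\\
$w_L$, $\ow$, $\nu_\g$ & weights and densities of a path & Subsection 4.1
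\end{tabular}

\end{document}
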